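\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sp}{\Sigma_\pi}
\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Fiber bodies and zonoidal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathis and Meroni proved that fiber bodies of zonoids are zonoids. We obtain the same conclusion from a strictly weaker hypothesis, which concerns only the projections of the body. For an $m$--dimensional fiber body of $K\subset\R^{n+m}$, it is enough that the projections of $K$ of codimension $\lfloor c_m\sqrt n\rfloor$ be zonoids, with an explicit $c_m>0$. When $m=4$, hyperplane projections are enough for every $n$. When $n=1$, they are enough if and only if $m\le4$. We also determine, in all dimensions, the polytopes whose fiber polytopes are zonotopes. Two case studies illustrate the results.
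\end{abstract}

\maketitle

\section{Introduction}

Let $\R^{n+m}=V\oplus W$ be an orthogonal decomposition with $\dim V=n$, and let $\pi$ be the projection onto $V$. Integrating the slices $K_x=\{y\in W\mid (x,y)\in K\}$ of a convex body $K$ in the sense of Minkowski produces its \emph{fiber body}
\[
\Sp K=\int_{\pi(K)}K_x\dd x\ \subset W .
\]

The construction is due to Billera and Sturmfels \cite{BS} for polytopes and to Esterov \cite{Est} in general. Mathis and Meroni \cite[Theorem 5.9]{MM} proved that $\Sp K$ is a zonoid whenever $K$ is one, and computed it by means of a multilinear map. Such maps on zonoids are treated systematically in \cite{BBLM}. These arguments start from a positive generating measure for $K$.

In this paper we assume only that the projections of $K$ onto all subspaces of codimension $q$ are zonoids. The case $q=0$ is that of \cite{MM}, and the assumption becomes strictly weaker each time $q$ increases. These classes of bodies go back to Weil \cite{Weil}, who compared them with the bodies whose projection functions have a positive generating measure; see also \cite{GW91,GW93}. Our main result, Theorem~\ref{thm:main}, says that $\Sp K$ is still a zonoid in each of the following cases:
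\begin{itemize}
\item $m$ is even and $n\ge 5m^4q^2$, or $m$ is odd and $n\ge5(m+1)^4(q+1)^2$;
\item $m=4$, $q=1$ and $n\geq1$ is arbitrary;
\item $(n,m,q)$ is $(1,3,1)$, $(2,3,1)$ or $(2,4,2)$.
\end{itemize}
We know of no earlier result of this kind with $q\ge1$ and $m\ge3$. (In the plane all symmetric bodies are zonoids.)

Section~\ref{sec:gen} extends the formula of \cite{MM} to smooth symmetric bodies, whose generating measures are signed. It reduces the problem to the sign of one integral for each subspace of dimension $n+1$.

For even $m$ this integral is Cayley's first hyperdeterminant of a form of degree $m$. Section~\ref{sec:forms} contains the heart of the proof, Theorems~\ref{thm:many} and~\ref{thm:quartic}. They show that the hyperdeterminant is nonnegative when the restrictions of the form to large enough subspaces are sums of powers.

In Section~\ref{sec:zon} we deduce the main theorem and discuss its sharpness. Some restriction on the dimensions is necessary: by Theorem~\ref{thm:counter}, for $n=1$ and every $m\ge5$ the conclusion fails already with $q=1$.

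Section~\ref{sec:pol} gives a necessary and sufficient condition for polytopes. A generic fiber polytope is a zonotope exactly when all the $(n+2)$--faces of the polytope are centrally symmetric (Theorem~\ref{thm:pol}). For $m\ge4$ this is a converse to the theorem of Mathis and Meroni among polytopes.

\section{Generalities}\label{sec:gen}

\subsection{Main definitions}
Throughout, $n\ge1$, $m\ge2$, and
\[
d:=n+m,\qquad j:=n+1 .
\]
We write $|\cdot|$ for the Euclidean norm, $S(E)$ for the unit sphere of a subspace $E$, and $h_K$ for the support function of $K$. Convex bodies may have empty interior. The fiber body is defined by $h_{\Sp K}(u)=\int_{\pi(K)}h_{K_x}(u)\dd x$ for $u\in W$. If $K=-K$, then by \cite[Lemma 5.6]{MM}
\begin{equation}\label{eq:shadow}
h_{\Sp K}(u)=\tfrac12\Vol_j(T_uK),\qquad T_u(x,y):=(x,\langle u,y\rangle)\in V\oplus\R .
\end{equation}
In particular $\Sp$ is continuous on origin symmetric bodies.

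A \emph{zonoid} is a limit of Minkowski sums of segments centered at the origin. Equivalently, its support function is $\int_{S^{d-1}}|\langle u,x\rangle|\dd\mu(x)$ with $\mu$ a nonnegative even measure. Such an integral determines $\mu$ among all even signed measures.

\begin{definition}
For $0\le q\le d-2$, we denote by $\ZZ^q(\R^d)$ the set of convex bodies in $\R^d$ whose orthogonal projections onto all subspaces of codimension $q$ are zonoids.
\end{definition}

Equivalently, the image of the body under every linear map of rank at most $d-q$ is a zonoid. The set $\ZZ^q(\R^d)$ is a closed, rotation invariant, convex cone of origin symmetric bodies. The inclusions $\ZZ^0\subset\ZZ^1\subset\dots\subset\ZZ^{d-2}$ are strict, see Section~\ref{sec:schneider}.

We call $K=-K$ \emph{smooth} if $h_K$ is $C^\infty$ away from the origin. In this case there is a unique even continuous \emph{generating function} $\rho$ with
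\[
h_K(u)=\int_{S^{d-1}}|\langle u,x\rangle|\,\rho(x)\dd x ,
\]
and $K$ is a zonoid if and only if $\rho\ge0$. For these facts see \cite[Section 3.5]{Sch}. We extend $\rho$ to $\R^d\setminus\{0\}$ as a homogeneous function of degree $-d-1$.

We will use the following change of variables, given by the central projection of a cylinder onto a sphere. If $E=A\oplus B$ is an orthogonal sum, $A\neq0$, and $g$ is continuous on $E\setminus\{0\}$ and positively homogeneous of degree $-\dim E$, then
\begin{equation}\label{eq:cyl}
\int_{S(E)}g(x)\dd x=\int_{S(A)}\int_Bg(a+b)\dd b\dd a .
\end{equation}

\subsection{The generating measure of a fiber body}

\begin{definition}
Let $K$ be smooth with generating function $\rho$. For a subspace $E\subset\R^d$ of dimension $j$ and $\xi\in E$, put
\begin{align*}
F_E(\xi)&:=\int_{S(E)}|\langle\xi,x\rangle|^m\rho(x)\dd x,\\
\Delta_K(E)&:=\int_{S(E)^j}|\det(x_1,\dots,x_j)|^m\prod_{i=1}^j\rho(x_i)\dd x_i .
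\end{align*}
Define $w(E)\in W$, up to sign, by $\langle u,w(E)\rangle=\det(T_ue_1,\dots,T_ue_j)$, where $e_1,\dots,e_j$ is an orthonormal basis of $E$.
\end{definition}

Up to a constant, $\Delta_K$ is the density of the classical projection generating measure of $K$, see \cite{GW93} and \cite[Section 5.3]{Sch}. We include the short computation that links it to fiber bodies.

\begin{proposition}\label{prop:formula}
There is $c=c(n,m)>0$ such that for every smooth $K$ and every $u\in W$
\[
h_{\Sp K}(u)=c\int_{G(d,j)}|\langle u,w(E)\rangle|\,\Delta_K(E)\dd E ,
\]
where the Grassmannian $G(d,j)$ carries its invariant probability measure.
\end{proposition}

\begin{proof}
If $\rho\ge0$, then \eqref{eq:shadow} and the volume formula for zonoids \cite[Theorem 5.3.2]{Sch} give
\begin{equation}\label{eq:signed}
h_{\Sp K}(u)=\frac{2^n}{j!}\int_{(S^{d-1})^j}|\det(T_ux_1,\dots,T_ux_j)|\prod_i\rho(x_i)\dd x_i .
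\end{equation}
In general, add to $K$ a ball of radius $\lambda\ge0$. Both sides of \eqref{eq:signed} are polynomials in $\lambda$. They agree for large $\lambda$, hence also for $\lambda=0$.

By the linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW}, integrating over $(S^{d-1})^j$ is the same, up to a positive constant, as integrating over $S(E)^j$ with weight $|\det(x_1,\dots,x_j)|^{d-j}$ and then over $E$. For $x_i\in E$ we have
\[
|\det(T_ux_1,\dots,T_ux_j)|=|\langle u,w(E)\rangle|\,|\det(x_1,\dots,x_j)| .
\]
Since $d-j+1=m$, the formula follows.
\end{proof}

\begin{corollary}\label{cor:crit}
If $\Delta_K\ge0$ for all smooth $K\in\ZZ^q(\R^d)$, then $\Sp K$ is a zonoid for all $K\in\ZZ^q(\R^d)$.
\end{corollary}

\begin{proof}
For smooth $K$ use Proposition~\ref{prop:formula}. For arbitrary $K$, average the functions $u\mapsto h_K(gu)$ against smooth probability densities on $SO(d)$ concentrating at the identity. This gives smooth bodies in $\ZZ^q(\R^d)$ converging to $K$, and their fiber bodies converge to $\Sp K$.
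\end{proof}

The hypothesis on the projections enters only through the next lemma.

\begin{lemma}\label{lem:restr}
Let $q\le n$ and let $K\in\ZZ^q(\R^d)$ be smooth. Let $E\in G(d,j)$ and let $U\subset E$ have codimension $q$ in $E$. There is a continuous $\sigma\ge0$ such that
\[
F_E(\xi)=\int_{S(U)}|\langle\xi,x\rangle|^m\sigma(x)\dd x\qquad\text{for all }\xi\in U .
\]
In particular $F_E\ge0$ on $E$.
\end{lemma}

\begin{proof}
Let $B=E\cap U^\perp$ and $H=B^\perp\subset\R^d$. For $x\in S(H)$ put $\sigma(x)=\int_B\rho(x+b)\dd b$. By \eqref{eq:cyl} for $\R^d=H\oplus B$, this is the generating function of the projection of $K$ onto $H$, so $\sigma\ge0$. The function $|\langle\xi,x\rangle|^m\rho(x)$ has degree $m-d-1=-j$ in $x$. Hence \eqref{eq:cyl} for $E=U\oplus B$ gives the formula. Finally, every $\xi\in E$ lies in some such $U$.
\end{proof}

\section{Sums of powers}\label{sec:forms}

In this section $m$ is even, and a \emph{form} is a real homogeneous polynomial of degree $m$ on a Euclidean space.

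\begin{definition}
A form is a \emph{power sum} if it is a finite sum of $m$-th powers of real linear forms. It is a \emph{power sum in codimension $q$} if its restriction to every subspace of codimension $q$ is a power sum.
\end{definition}

Power sums form a closed convex cone \cite{Rez}. Thus averages of power sums are power sums, and $|\xi|^m$ is one. Lemma~\ref{lem:restr} says that $F_E$ is a power sum in codimension $q$.

\subsection{Mixed hyperdeterminants}

\begin{definition}
For forms $F_1,\dots,F_k$ on a Euclidean space of dimension $k$, put
\[
D(F_1,\dots,F_k):=(m!)^{-k}\det(\partial_{\xi_1},\dots,\partial_{\xi_k})^m\,F_1(\xi_1)\cdots F_k(\xi_k)\in\R .
\]
We write $F[a]$ for an argument repeated $a$ times, and $D(F):=D(F[k])$.
\end{definition}

The map $D$ is symmetric and multilinear, and $D(F)$ is a positive multiple of Cayley's first hyperdeterminant. If $F_i(\xi)=\int\langle\xi,x\rangle^m\dd\mu_i(x)$ with compactly supported signed measures $\mu_i$, then
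\begin{equation}\label{eq:Dint}
D(F_1,\dots,F_k)=\int\det(x_1,\dots,x_k)^m\dd\mu_1(x_1)\cdots\dd\mu_k(x_k).
\end{equation}
In particular $\Delta_K(E)=D(F_E)$. Every form has such a representation, because powers span the space of forms. It follows that an invertible linear change of variables multiplies $D$ by a positive constant. It also follows that, for $y\ne0$,
\begin{equation}\label{eq:contract}
D(\langle\cdot,y\rangle^m,F_2,\dots,F_k)=|y|^m\,D(F_2|_{y^\perp},\dots,F_k|_{y^\perp}).
\end{equation}

\begin{lemma}\label{lem:ternary}
If $p$ is a nonnegative quartic form in $k\le3$ variables, then $D(p)\ge0$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. By continuity assume that $p$ is positive definite. After a shear, we have coordinates $(\xi,t)\in\R^{k-1}\times\R$ in which $p(\xi,1)$ attains its minimum $c>0$ at $\xi=0$. Then $p':=p-ct^4$ is nonnegative and vanishes at $(0,1)$, so
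\[
p'=A(\xi)+4tC(\xi)+6t^2Q(\xi),\qquad A\ge0,\quad Q\ge0 .
\]
By \eqref{eq:contract}, $D(p)=D(p')+kc\,D(A)\ge D(p')$. If $k=2$ and $Q=a\xi^2$, then $D(p')=6a^2\geq0$.

Let $k=3$. Adding $\varepsilon t^2|\xi|^2$ and changing $\xi$ linearly, we may assume $Q=|\xi|^2$. A substitution $t\mapsto t+\ell(\xi)$ with $\ell$ linear replaces $C$ by $C+3\ell|\xi|^2$, so we may also assume that $C$ is harmonic. The new $A$ is still nonnegative. Write $p'=\int(\langle\xi,x\rangle+ts)^4\dd\mu(x,s)$ with $\mu$ signed. Our normalizations mean that
\[
\int s^4\dd\mu=0,\quad\int s^3x\dd\mu=0,\quad\int s^2x\otimes x\dd\mu=\mathrm{Id},\quad\int s|x|^2x\dd\mu=0 .
\]
The determinant in \eqref{eq:Dint} is $s_1[x_2,x_3]+s_2[x_3,x_1]+s_3[x_1,x_2]$, where brackets are $2\times2$ determinants. In its fourth power, the terms divisible by some $s_i^3$ integrate to zero. The terms of the types $s_1^2s_2^2$ and $s_1s_2s_3^2$ give
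\begin{align*}
D(p')&=18\int|x|^4\dd\mu-36\iint s_1s_2\langle x_1,x_2\rangle[x_1,x_2]^2\dd\mu\dd\mu\\
&=18\int|x|^4\dd\mu+36\,\Big|\int s\,x^{\otimes3}\dd\mu\Big|^2 ,
\end{align*}
where we used $[x_1,x_2]^2=|x_1|^2|x_2|^2-\langle x_1,x_2\rangle^2$. Finally, $\int|x|^4\dd\mu$ is $8/3$ times the mean of $A$ on the unit circle, so it is nonnegative.
\end{proof}

\begin{remark}
A Hermitian analogue of $D$ is the double mixed discriminant of a positive map, which Finski \cite{Fin} related to Griffiths' question on Chern forms. It is positive in rank three by work of Wan \cite{Wan}, and can be negative in higher rank by work of Du \cite{Du}. We do not use these results.
\end{remark}

The next lemma says that $q$ true power sums among the arguments make up for the lack of positivity of the others.

\begin{lemma}\label{lem:pos}
On a space of dimension $q+s+k$, let $G_1,\dots,G_q$ be power sums, let $F_1,\dots,F_s$ be power sums in codimension $q$, and let $p$ be a nonnegative form. If $k=1$, or if $m=4$ and $1\le k\le3$, then
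\[
D(G_1,\dots,G_q,F_1,\dots,F_s,p[k])\ge0 .
\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:contract} $q$ times, we write the left side as a nonnegative combination of numbers $D(F_1|_U,\dots,F_s|_U,p|_U[k])$, with $U$ of codimension $q$. Each $F_i|_U$ is a power sum. After $s$ more applications we obtain a nonnegative combination of numbers $D(p|_{U'})$ with $\dim U'=k$. These are nonnegative, trivially if $k=1$ and by Lemma~\ref{lem:ternary} otherwise.
\end{proof}

\subsection{Forms in many variables}

We now show that a power sum in small codimension is a difference of two power sums, the second of which is pointwise small. The idea is to average over random projections and to extrapolate in their corank. The first step of the proof is the standard type~$2$ estimate in L\"owner position, compare \cite{FLM}.

\begin{proposition}\label{prop:decomp}
Let $q\ge1$ and $n\ge5m^4q^2$. Let $F$ be a positive definite form in $j=n+1$ variables that is a power sum in codimension $q$. Then there are power sums $G$ and $N$ such that
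\[
F=G-N\qquad\text{and}\qquad qN\le F\ \text{ pointwise}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a Euclidean structure.} On every plane $F$ is a power sum. Hence $\|\xi\|:=F(\xi)^{1/m}$ is a norm, all of whose two--dimensional subspaces embed isometrically in $\ell_m$. Bonami's two--point inequality \cite{Bon} states that
\[
\Big(\tfrac12|a+b|^m+\tfrac12|a-b|^m\Big)^{2/m}\le a^2+(m-1)b^2\qquad(a,b\in\R).
\]
By the triangle inequality in $\ell_{m/2}$, it extends to vectors $a,b\in\ell_m$, with norms in place of absolute values. It involves only two vectors, so it holds for $\|\cdot\|$. For a random vector put $\|X\|_m:=(\EE\|X\|^m)^{1/m}$. The triangle inequality in $L_{m/2}$ then gives
\begin{equation}\label{eq:twopoint}
\|X+Y\|_m^2\le\|X\|_m^2+(m-1)\|Y\|_m^2
\end{equation}
whenever $(X,Y)$ and $(X,-Y)$ have the same law.

Choose the Euclidean structure whose unit ball is the ellipsoid of least volume containing $\{F\le1\}$. Then $|\xi|\le\|\xi\|$. By John's theorem \cite{John} there are $c_i>0$ and vectors $u_i$ with
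\[
|u_i|=\|u_i\|=1,\qquad\sum c_i\,u_i\otimes u_i=\mathrm{Id},\qquad\sum c_i=j .
\]
Apply \eqref{eq:twopoint} repeatedly to $\sum_i\sum_{r=1}^R\varepsilon_{ir}\sqrt{c_i/R}\,u_i$, with independent random signs $\varepsilon_{ir}$. As $R\to\infty$ the moments of this vector converge to those of a standard Gaussian vector $g$. Thus $\|g\|_m^2\le(m-1)j$.

Let $\omega$ be uniform on the unit sphere of a hyperplane, and let $g'$ be the orthogonal projection of $g$ onto that hyperplane. Jensen's inequality gives $\|g'\|_m\le\|g\|_m$ and $\EE|g'|^m\ge n^{m/2}$. Since $\EE\|g'\|^m=\EE|g'|^m\,\EE\|\omega\|^m$, we get
\begin{equation}\label{eq:omega}
\|\omega\|_m^2\le(m-1)j/n .
\end{equation}

\emph{Step 2: random projections.} For an integer $0\le l\le n$, let $P_l$ be the orthogonal projection whose kernel is a uniformly random subspace of dimension $l$. Put
\[
F_l(\xi):=\EE\,F(P_l\xi).
\]
Then $F_0=F$. For $l\ge q$ each $F\circ P_l$ is a power sum, hence so is $F_l$.

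Fix $\xi$ with $|\xi|=1$ and let $b=|\xi-P_l\xi|^2$. In law,
\[
P_l\xi=(1-b)\xi+\sqrt{b(1-b)}\;\omega ,
\]
where $\omega$ is uniform on $S(\xi^\perp)$ and independent of $b$. The variable $b$ has a beta distribution (it is zero if $l=0$), with moments
\[
\EE\,b^k=\prod_{i=0}^{k-1}\frac{l+2i}{j+2i}.
\]
The mean of $F(P_l\xi)$ over $\omega$ is a polynomial in $b$ of degree at most $m$, because the terms odd in $\omega$ disappear. Therefore $F_l(\xi)$ is a polynomial in $l$ of degree at most $m$.

Moreover $(\EE\,b^{m/2})^{2/m}\le(l+m)/j$. So \eqref{eq:twopoint} and \eqref{eq:omega} give
\[
F_l(\xi)^{2/m}\le\|\xi\|^2+(m-1)^2\,\frac{l+m}{n}.
\]
Since $\|\xi\|\ge1$, we conclude that
\begin{equation}\label{eq:growth}
F_l\le\exp\Big(\frac{m^3(l+m)}{2n}\Big)F .
\end{equation}

\emph{Step 3: extrapolation.} Take the nodes $l_i=q+5q^2i^2$ for $0\le i\le m$. They lie in $[q,n]$. With $x=1/(5q)$, Lagrange interpolation at $l=0$ reads
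\[
F=\sum_{i=0}^m\lambda_iF_{l_i},\qquad\lambda_i=\prod_{\substack{0\le r\le m\\ r\ne i}}\frac{r^2+x}{r^2-i^2}.
\]
The sign of $\lambda_i$ is $(-1)^i$. Thus $F=G-N$ with the power sums
\[
G=\sum_{i\text{ even}}\lambda_iF_{l_i},\qquad N=\sum_{i\text{ odd}}|\lambda_i|F_{l_i}.
\]
For $i\ge1$ we have
\[
\prod_{\substack{1\le r\le m\\ r\ne i}}\frac{r^2}{|r^2-i^2|}=\frac{2\,(m!)^2}{(m-i)!\,(m+i)!}=2\prod_{k=1}^i\Big(1-\frac{i}{m+k}\Big)\le2e^{-i^2/(2m)} .
\]
Also $\prod_{r\ge1}(1+x/r^2)\le e^{x\pi^2/6}\le e^{1/3}$. Hence $|\lambda_i|\le2x\,i^{-2}e^{1/3}e^{-i^2/(2m)}$.

On the other hand, $n\ge5m^4q^2$ implies
\[
\frac{m^3(l_i+m)}{2n}\le\frac{q+m}{10mq^2}+\frac{i^2}{2m}\le\frac16+\frac{i^2}{2m}.
\]
Together with \eqref{eq:growth}, this yields
\[
N\le2x\,e^{1/2}\sum_{i\text{ odd}}\frac1{i^2}\;F\le\frac{\pi^2e^{1/2}}4\,xF\le5xF=\frac Fq .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:many}
Let $q\ge1$ and $n\ge5m^4q^2$. If a form $F$ in $n+1$ variables is a power sum in codimension $q$, then $D(F)\ge0$.
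\end{theorem}

\begin{proof}
Adding $\varepsilon|\xi|^m$, we may assume that $F$ is positive definite. Write $F=G-N$ as in Proposition~\ref{prop:decomp}. We substitute this in only $L:=q+1$ of the $j$ arguments:
\[
D(F)=\sum_{i=0}^L(-1)^i\binom Li a_i,\qquad a_i:=D(N[i],G[L-i],F[j-L]).
\]
By Lemma~\ref{lem:pos}, all $a_i\ge0$. The form $G-LN=F-qN$ is nonnegative, so the same lemma gives
\[
a_i-La_{i+1}=D(N[i],G[q-i],F[j-L],G-LN)\ge0\qquad(0\le i\le q).
\]
As $\binom L{i+1}\le L\binom Li$, the nonnegative numbers $\binom Lia_i$ are nonincreasing in $i$. Their alternating sum is therefore nonnegative.
\end{proof}

\subsection{Quartics}

In degree four, Lemma~\ref{lem:pos} allows three arguments that are merely nonnegative. For $q=1$ this removes the condition on the dimension.

\begin{theorem}\label{thm:quartic}
If a quartic form $F$ in $j\ge2$ variables is a power sum in codimension $1$, then $D(F)\ge0$.
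\end{theorem}

\begin{proof}
The form $F$ is nonnegative, so by Lemma~\ref{lem:ternary} we may assume $j\ge4$. We may also assume that $F$ is positive definite. Then $\EE F(Ag)$, with $g$ standard Gaussian, attains a minimum over $A\in SL_j(\R)$. After a change of variables the minimum is at the identity. For every traceless symmetric $S$, Gaussian integration by parts gives
\[
0=\EE\langle\nabla F(g),Sg\rangle=\EE\,F(g)\langle g,Sg\rangle .
\]
So $F$ has no spherical harmonic component of degree two. After scaling, $F=|\xi|^4+H$ with $H$ harmonic, and $F$ has mean $1$ on the sphere.

Let $e$ be uniform on the sphere and $|\xi|=1$. We use the same letter for a quartic and for its symmetric multilinear form. Since $F$ is a power sum on the span of $\xi$ and $e$, the Cauchy--Schwarz inequality gives
\[
\frac{j+2}{3j}=\EE\,F(\xi,\xi,e,e)\le\EE\sqrt{F(\xi)F(e)}\le\sqrt{F(\xi)} .
\]
Thus $p:=F-B$ is nonnegative, where $B:=\big(\frac{j+2}{3j}\big)^2|\xi|^4$.

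Next, $\EE F(\xi-\langle\xi,e\rangle e)$ is a power sum. Since $H$ is traceless,
\[
\EE\,\langle\xi,e\rangle^kH(\xi[4-k],e[k])=\frac{k!\,H(\xi)}{j(j+2)\cdots(j+2k-2)} .
\]
Hence this power sum equals $\alpha|\xi|^4+\beta H$, with $\alpha=\frac{j^2-1}{j(j+2)}$ and
\[
\beta=1-\frac4j+\frac{12}{j(j+2)}-\frac{24}{j(j+2)(j+4)}+\frac{24}{j(j+2)(j+4)(j+6)}\ge\frac{(j-1)^2}{j(j+2)} .
\]
The last inequality uses $24/(j+4)\le3$. For $j\ge4$ it follows that
\[
\frac\alpha\beta-1\le\frac2{j-1}\le\frac{(j+2)^2}{3j^2}.
\]
Since $F+(\alpha/\beta-1)|\xi|^4$ is a power sum, so is $F+3B=p+4B$. Now substitute $F=p+B$ in four arguments:
\begin{align*}
D(F)={}&D(p+4B,F[j-4],p[3])+6D(B[2],F[j-4],p[2])\\
&+4D(B[3],F[j-4],p)+D(B[4],F[j-4]).
\end{align*}
Each term is nonnegative by Lemma~\ref{lem:pos}.
\end{proof}

\section{Bodies with zonoidal projections}\label{sec:zon}

\subsection{The fiber body}

We return to arbitrary $m\ge2$ and prove the main result.

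\begin{theorem}\label{thm:main}
Let $q\ge1$ and let $K\subset\R^{n+m}$ be a convex body whose projections onto all subspaces of codimension $q$ are zonoids. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $m$ is even and $n\ge5m^4q^2$;
\item $m$ is odd and $n\ge5(m+1)^4(q+1)^2$;
\item $m=4$ and $q=1$;
\item $(n,m,q)$ is $(2,4,2)$, $(2,3,1)$ or $(1,3,1)$.
\end{enumerate}
Then $\Sp K$ is a zonoid for every orthogonal projection $\pi$ of rank $n$.
\end{theorem}

\begin{proof}
Let $m$ be even. By Corollary~\ref{cor:crit} it suffices to show that $\Delta_K(E)=D(F_E)\ge0$ for smooth $K$. By Lemma~\ref{lem:restr}, $F_E$ is nonnegative and is a power sum in codimension $q$. So (i) follows from Theorem~\ref{thm:many}, (iii) from Theorem~\ref{thm:quartic}, and the case $(2,4,2)$ from Lemma~\ref{lem:ternary}.

If $K\in\ZZ^q(\R^d)$, then $K\times\{0\}\in\ZZ^{q+1}(\R^{d+1})$, and its fiber body in $W\oplus\R$ is $\Sp K\times\{0\}$. Thus the statement for $(n,m+1,q+1)$ implies the one for $(n,m,q)$. This gives (ii) and the case $(2,3,1)$.

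It remains to show that $\Delta_K(E)\ge0$ for smooth $K$ in the case $(1,3,1)$. Here $E$ is a plane and $F_E\ge0$. On $S(E)$ write $\rho=\rho_0+c$, choosing the constant $c\ge0$ so that
\[
F_0(\xi):=\int_{S(E)}|\langle\xi,x\rangle|^3\rho_0(x)\dd x
\]
has minimum zero on $S(E)$. Take orthonormal coordinates with $F_0(1,0)=0$. When we expand $\Delta_K(E)$ in powers of $c$, the linear term is $2c\int_{S(E)}F_0\ge0$, and the quadratic term is nonnegative. Extend $\rho_0$ with degree $-5$ and put $g(s)=\rho_0(1,s)=O(|s|^{-5})$. By \eqref{eq:cyl},
\[
\Delta_K(E)\ge4\iint|s-t|^3g(s)g(t)\dd s\dd t,\qquad F_0(1,t)=2\int|1+ts|^3g(s)\dd s .
\]
Both $F_0(1,t)$ and its derivative vanish at $t=0$, so $\int g=\int sg(s)\dd s=0$. Consequently $\gamma(t):=\frac12\int|s-t|g(s)\dd s$ satisfies $\gamma''=g$, $\gamma=O(|t|^{-3})$ and $\gamma'=O(|t|^{-4})$. Integrating twice by parts in $t$, we obtain
\[
\iint|s-t|^3g(s)g(t)\dd s\dd t=6\iint|s-t|g(s)\gamma(t)\dd s\dd t=12\int\gamma^2\ge0 .\qedhere
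\]
\end{proof}

In the cases with $q=n$, the hypothesis is the weakest one that is invariant under rotations and stable under adding zonoids.

\begin{corollary}
Let $(n,m)$ be $(1,3)$, $(1,4)$ or $(2,4)$, and let $K=-K$ be a convex body in $\R^{n+m}$. All $m$--dimensional projections of $K$ are zonoids if and only if $\Sp(K+Z)$ is a zonoid for all $\pi$ of rank $n$ and all zonoids $Z$.
\end{corollary}

\begin{proof}
If $K\in\ZZ^n(\R^d)$, then $K+Z\in\ZZ^n(\R^d)$ and Theorem~\ref{thm:main} applies. Conversely, let $C$ be a centered unit cube in $V$. By \eqref{eq:shadow}, $\lambda^{-n}h_{\Sp(K+\lambda C)}(u)\to h_K(u)$ for $u\in W$ as $\lambda\to\infty$. Thus the projection of $K$ onto $W$ is a limit of zonoids.
\end{proof}

\subsection{Sharpness for $n=1$}

By Theorem~\ref{thm:main}, hyperplane projections suffice when $n=1$ and $m\le4$. We show that they do not suffice for any larger $m$. For a function $g$ on $\R$ put
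\[
I(g):=\iint|s-t|^mg(s)g(t)\dd s\dd t .
\]

\begin{lemma}\label{lem:line}
If $m\ge5$, there is $g\in C_c^\infty(\R)$ with $|\cdot|^m*g\ge0$ and $I(g)<0$.
\end{lemma}

\begin{proof}
The function $|t|^m$ is $C^4$, and its fourth derivative vanishes at $0$. So $I$ is defined on compactly supported distributions of order two, and $I(\delta_a'')=0$ for all $a$. Let
\[
g_0=\delta_0-\frac{\delta_0''}{m(m-1)}+R^{-m}(\delta_R+\delta_{-R}).
\]
Its convolution with $|\cdot|^m$ is
\[
G(t)=|t|^m-|t|^{m-2}+|1-t/R|^m+|1+t/R|^m\ge-1+2>0 .
\]
For large $R$ we have
\[
G''(1/2)=2^{2-m}\big(m(m-1)-4(m-2)(m-3)\big)+O(R^{-2})<0 .
\]
Put $g_1=g_0+b\,\delta''_{1/2}$ with $b>0$. Then $|\cdot|^m*g_1\ge G>0$, while $I(g_1)=I(g_0)+2bG''(1/2)$ is negative for large $b$. Take for $g$ the convolution of $g_1$ with a sufficiently narrow smooth probability density.
\end{proof}

\begin{theorem}\label{thm:counter}
For $n=1$ and every $m\ge5$, there is a convex body $K\subset\R^{1+m}$ whose hyperplane projections are all zonoids and whose fiber body $\Sp K$ is not a zonoid.
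\end{theorem}

\begin{proof}
For $f\in C_c^\infty(W)$ define $h(\xi,u)=\int_W|\xi+\langle u,y\rangle|f(y)\dd y$ on $\R\oplus W$. Suppose that
\begin{equation}\label{eq:lines}
\int_\R|\tau-t|^mf(y+\tau v)\dd\tau\ge0\qquad\text{for all }y\in W,\ v\in W\setminus\{0\},\ t\in\R .
\end{equation}
For each line, this condition does not depend on the affine parametrization. In polar coordinates around $y$,
\[
h(-\langle u,y\rangle,u)=\frac12\int_{S(W)}|\langle u,v\rangle|\int_\R|\tau|^mf(y+\tau v)\dd\tau\dd v .
\]
So $h$ restricts to the support function of a zonoid on every hyperplane not containing $V$, and by continuity on every hyperplane. In particular $h$ is convex, and $h=h_K$ with $K\in\ZZ^1(\R^{1+m})$. By \eqref{eq:cyl}, $K$ is smooth with $\rho(1,y)=f(y)/2$. Then \eqref{eq:signed} gives
\[
h_{\Sp K}(u)=\iint|\langle u,y-y'\rangle|f(y)f(y')\dd y\dd y'=\frac12\int_{S(W)}|\langle u,v\rangle|\,r_f(v)\dd v ,
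\]
where $r_f(v):=\int_{W\cap v^\perp}I\big(s\mapsto f(z+sv)\big)\dd z$ is even and continuous. It is therefore enough to find $f$ satisfying \eqref{eq:lines} with $r_f(\theta)<0$ for one $\theta$.

Write points of $W$ as $(z,s)\in\R^{m-1}\times\R$ and let $\theta=(0,1)$. We will take $f=f_1+f_2+f_3$ with $f_2,f_3\ge0$, so that \eqref{eq:lines} needs checking only on lines that meet the support of $f_1$. All the functions below are smooth and compactly supported.

Let $f_1=a(z)g(s)$. Here $g$ comes from Lemma~\ref{lem:line} and is supported in $[-S,S]$, and $a\ge0$ is nonzero and supported in $|z|\le1/2$. Then $r_{f_1}(\theta)<0$.

Let $f_2=b(z)g_+(s)$. Here $g_+\ge0$ is nonzero, and $b\ge0$ is supported in $|z|\le1$ and positive on $|z|\le3/4$. Take $b$ so small that $r_{f_1+f_2}(\theta)<0$. The quantity
\[
(1+|t|)^{-m}\int|s-t|^m(f_1+f_2)(z_0+s\zeta,s)\dd s
\]
has a positive lower bound for $\zeta=0$, $|z_0|\le3/4$ and $t\in\R$. It differs from its value at $\zeta=0$ by $O(|\zeta|)$, uniformly in $z_0$ and $t$. Hence it stays positive for $|\zeta|\le\eta$, for some $0<\eta<1/(4S)$. If $|\zeta|\le\eta$ and $|z_0|>3/4$, the line $s\mapsto(z_0+s\zeta,s)$ misses the support of $f_1$.

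The lines that remain to be treated have the form
\[
\tau\mapsto(z_0+\tau\omega,\ s_0+\tau\sigma),\qquad|z_0|\le\tfrac12,\quad|s_0|\le S,\quad|\omega|=1,\quad|\sigma|\le1/\eta .
\]
On such a line $f_1$ vanishes for $|\tau|>1$, so it contributes at least $-2\|f_1\|_\infty(1+|t|)^m$ to \eqref{eq:lines}. We compensate with a mass concentrated near a graph over the $z$--variables:
\[
f_3(z,s)=\Lambda\,\chi(z)\,\varphi_\varepsilon\big(s-A(|z|-\tfrac52)\big).
\]
Here $A=2(S+4/\eta+1)$ and $\Lambda=2\|f_1\|_\infty(A+1/\eta)$. The function $\chi\ge0$ is supported in $1<|z|<4$ and equals $1$ on $2\le|z|\le3$. The function $\varphi_\varepsilon$ is a probability density supported in $[-\varepsilon,\varepsilon]$, with $\varepsilon<1$.

Each of the two half--lines $\pm\tau>0$ crosses the region $2\le|z|\le3$ along an interval contained in $1\le|\tau|\le4$. On this interval the argument of $\varphi_\varepsilon$ passes from at least $1$ to at most $-1$, with speed at most $A+1/\eta$. So the integral of $f_3$ over each interval is at least $2\|f_1\|_\infty$. On one of the two intervals $|\tau-t|\ge1+|t|$. This proves \eqref{eq:lines} for every $\varepsilon<1$.

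Finally, no line parallel to $\theta$ meets the supports of both $f_1+f_2$ and $f_3$. Hence
\[
r_f(\theta)=r_{f_1+f_2}(\theta)+r_{f_3}(\theta)\le r_{f_1+f_2}(\theta)+(2\varepsilon)^m\Lambda^2\int\chi^2 ,
\]
which is negative for small $\varepsilon$.
\end{proof}

\begin{remark}
The product of this body with $[-1,1]^{n-1}$ shows that, for $m\ge5$ and any $n$, one cannot take $q=n$ in Theorem~\ref{thm:main}. For fixed $m\geq5$, the largest admissible $q$ thus lies between a multiple of $\sqrt n$ and $n-1$. We do not know its order of growth. We also do not know whether $q=1$ is admissible for all $n$ when $m=3$.
\end{remark}

\subsection{A case study: Schneider's body in higher dimension}\label{sec:schneider}

For $a\le0$ consider on $\R^d$ the function
\[
h_a(u)=|u|+a\,\frac{u_d^2}{|u|}.
\]
For $d=3$ this is, up to scaling, the family of Schneider \cite[Section 3.5]{Sch} examined in \cite{MM}. For $x$ uniform on $S^{d-1}$ we have $\EE|x_d|^3=\frac2{d+1}\EE|x_d|$. So the eigenvalue of the cosine transform on harmonics of degree two is $1/(d+1)$ times its eigenvalue on constants. The generating function of $h_a$ is therefore a positive multiple of
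\[
1-a+a(d+1)x_d^2 ,
\]
which is nonnegative on the sphere if and only if $a\ge-1/d$.

The restriction of $h_a$ to a subspace is a function of the same type with parameter in $[a,0]$. The parameter equals $a$ when the subspace contains $e_d$. Looking at planes, we see that for $-1/2\le a\le0$ the function $h_a$ is the support function of a convex body $\mathcal S_a$. Moreover
\[
\mathcal S_a\in\ZZ^q(\R^d)\quad\Longleftrightarrow\quad a\ge-\frac1{d-q}.
\]
Thus the classes $\ZZ^q(\R^d)$ are pairwise distinct, and every case of Theorem~\ref{thm:main} covers bodies that are not zonoids. For instance, in $\R^6$ the body $\mathcal S_a$ is not a zonoid for $-1/4\le a<-1/6$. Yet every Minkowski sum of linear images of these bodies has only zonoids as four--dimensional fiber bodies.

\section{Polytopes}\label{sec:pol}

In this section zonotopes are not required to be centered. Let $P\subset\R^{n+m}$ be a full--dimensional polytope. For a face $G$ of $P$, possibly $P$ itself, let $L_G$ be the linear space parallel to its affine hull. Let $G^w$ be the face of $G$ on which $\langle w,\cdot\rangle$ is maximal.

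\begin{definition}
The projection $\pi$ is \emph{generic} for $P$ if, for all faces $G,G'$, the map $\pi:L_G\cap L_{G'}\to V$ is injective or surjective. For $u\in W$, a \emph{$u$--cell} of $G$ is a face $G'=G^{u+\xi}$ with $\xi\in V$ and $\dim\pi(G')=n$.
\end{definition}

Generic projections form an open dense set. Suppose that $\dim\pi(G)=n$. Then $\Sp G$ is a polytope of dimension $\dim G-n$, parallel to $L_G\cap W$. The projections of the $u$--cells of $G$ are the domains of linearity of the concave function $x\mapsto h_{G_x}(u)$. This gives the description of faces from \cite{BS}, see also \cite[Lemma 2.10]{MM}:
\begin{equation}\label{eq:cells}
(\Sp G)^u=\sum_{G'\text{ a $u$--cell of }G}\Sp G' .
\end{equation}

\begin{lemma}\label{lem:cells}
If $\pi$ is generic, no two summands in \eqref{eq:cells} have a nonzero direction in common.
\end{lemma}

\begin{proof}
Let $G'=G^{u+\xi'}$ and $G''=G^{u+\xi''}$ be distinct. The nonzero vector $\xi'-\xi''\in V$ is orthogonal to $L_{G'}\cap L_{G''}$. So $\pi$ is not surjective on this space, hence it is injective there. This means that $L_{G'}\cap L_{G''}\cap W=0$.
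\end{proof}

\begin{theorem}\label{thm:pol}
For all $n\ge1$ and $m\ge2$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Sp P$ is a zonotope for every $\pi$ of rank $n$;
\item $\Sp P$ is a zonotope for one generic $\pi$ of rank $n$;
\item every face of $P$ of dimension $n+2$ is centrally symmetric.
\end{enumerate}
If $m\ge4$, they hold if and only if $P$ is a zonotope.
\end{theorem}

\begin{proof}
A polytope is a zonotope if and only if its $2$--faces are centrally symmetric \cite[Theorem 3.5.2]{Sch}. By \eqref{eq:cells}, a $2$--face of $\Sp P$ is a sum of points, segments and fiber bodies of $(n+2)$--faces. So (iii) implies (i). Clearly (i) implies (ii).

Assume (ii). Let $G$ be a face of dimension $n+2$ and let $\Pi$ be the plane $L_G\cap W$. The vectors $u+\xi$ with $P^{u+\xi}=G$ form a nonempty open subset of $L_G^\perp$. The projection onto $W$ maps $L_G^\perp$ isomorphically onto $W\cap\Pi^\perp$. So we can choose such a vector with $u$ orthogonal only to those edges of $\Sp P$ that are parallel to $\Pi$. Then $(\Sp P)^u$ is parallel to $\Pi$, and by Lemma~\ref{lem:cells} it is a translate of $\Sp G$. Hence $\Sp G$ is a centrally symmetric polygon.

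Now let $G'=G^{u+\xi}$ be any facet of $G$, for a new choice of $u$ and $\xi$. Since $L_{G'}+\Pi=L_G$, the vector $u$ is not orthogonal to $\Pi$. By \eqref{eq:cells} and Lemma~\ref{lem:cells}, $(\Sp G)^u$ is an edge and is a translate of $\Sp G'$. Likewise, the opposite edge is a translate of $\Sp G''$ for a facet $G''=G^{-u+\xi'}$. We have $G''\ne G'$, because their outer normals restrict to opposite nonzero functionals on $\Pi$.

The two edges are parallel, so $L_{G'}\cap L_{G''}\cap W\neq0$. By genericity $L_{G'}\cap L_{G''}$ has dimension greater than $n$, that is, $L_{G'}=L_{G''}$. By Fubini's theorem, the length of $\Sp G'$ is $\Vol_{n+1}(G')$ times a positive constant depending only on $L_{G'}$ and $\pi$. The two edges have equal length, so $G'$ and $G''$ have equal volume.

Thus every facet of $G$ has an opposite facet of the same volume. By Minkowski's uniqueness theorem \cite[Section 8.1]{Sch}, a polytope is determined up to translation by its facet normals and facet volumes. So $G$ is a translate of $-G$, which proves (iii).

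Finally, McMullen \cite{McM} proved that if all $k$--faces of a $d$--polytope are centrally symmetric for some $2\le k\le d-2$, then all its faces are. For $m\ge4$ this applies with $k=n+2$. Conversely, all faces of a zonotope are centrally symmetric.
\end{proof}

\subsection{A case study: the $24$--cell}

For $m=3$, condition (iii) only asks for centrally symmetric facets. Polytopes of this kind also arise in the study of projection generating measures \cite{GW91}. Consider the $24$--cell
\[
P=\conv\{\pm e_i\pm e_k\mid1\le i<k\le4\}\subset\R^4 .
\]
Its facets are regular octahedra, so by Theorem~\ref{thm:pol} all its three--dimensional fiber bodies are zonotopes.

For example, let $\pi$ be the first coordinate. The slices at $x=\pm1$ are an octahedron $O$, the slice at $x=0$ is a cuboctahedron $C$, and $P_x=|x|O+(1-|x|)C$. Hence $\Sp P=O+C$. Its vertices are the permutations of $(\pm2,\pm1,0)$, so it is the truncated octahedron, a sum of six segments.

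On the other hand, $P$ has triangular $2$--faces. Project $P$ along a direction parallel to a hyperplane exposing such a face, but not parallel to the face. The image has a triangular face, so $P\notin\ZZ^1(\R^4)$. Theorem~\ref{thm:pol} therefore provides examples beyond those of Theorem~\ref{thm:main}.

\end{document}
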